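\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bool}{\{0,1\}}
\newcommand{\poly}{\mathsf{poly}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\prBPP}{\mathsf{prBPP}}
\newcommand{\prP}{\mathsf{prP}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\Avg}{\mathsf{Avg}}
\newcommand{\pK}{\mathsf{pK}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\MIN}{\textnormal{-}\mathsf{MINpKT}}
\newcommand{\Gap}{\mathsf{Gap}\MIN}
\newcommand{\Gapr}{\mathsf{Gap}_\rho\MIN}
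\newcommand{\Mild}{\mathsf{Mild}\textnormal{-}\Gap}
\newcommand{\Wide}{\mathsf{Wide}_c\textnormal{-}\Gap}

\title{Excluding Heuristica Is Equivalent to a Gap Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg, Hu, Lu, Lyu, and Oliveira \cite{GHLLO26} showed that a worst-case to average-case connection for the polynomial hierarchy is equivalent to a \emph{gap reduction} for probabilistic Kolmogorov complexity with $\PH$ oracles. The reduction must narrow the gap in running time from $t$ versus $\poly(t)$ to $t$ versus $t+\poly(n)$. We strengthen this equivalence in two ways.

First, we prove it for $\NP$ itself, and for each level of $\PH$ separately. The implication $\Dist\NP\subseteq\Avg\BPP\Rightarrow\NP\subseteq\BPP$ is equivalent to the gap reduction for oracles that are tables of random yes-instances of a distributional $\NP$ problem. The main step characterizes $\Dist\NP\subseteq\Avg\BPP$ by the worst-case complexity of the resulting gap problem.

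Second, the target $t+\poly(n)$ can be relaxed to $t^c\cdot\poly(n)$ for any fixed constant $c$. This holds both for our oracles and for the original $\PH$ oracles. Excluding Heuristica is therefore equivalent to showing that, if every oracle admits some tractable polynomial gap, then one polynomial gap is tractable for all oracles.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Heuristica is the world in which $\NP$ is hard in the worst case but easy on average \cite{Imp95}. To exclude it is to prove
\begin{equation}\label{eq:heur}
\Dist\NP\subseteq\Avg\BPP\quad\Longrightarrow\quad\NP\subseteq\BPP.
\end{equation}
Much of the progress on this problem has come from meta-complexity, in particular from the problem of estimating time-bounded Kolmogorov complexity \cite{Hir18,Hir20,Hir21,GKLO22}.

Goldberg, Hu, Lu, Lyu, and Oliveira \cite{GHLLO26} gave a formal reason for this. They proved that the analogue of \eqref{eq:heur} for $\PH$ is equivalent to
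\begin{equation}\label{eq:source}
\Gap^{\PH}\in\prBPP\quad\Longrightarrow\quad\Mild^{\PH}\in\prBPP.
\end{equation}
Both problems ask to accept $n$-bit strings that have short oracle programs running in time $t$. The first must reject strings that remain complex at time $\poly(t)$. The second must reject strings that remain complex at time $t+\poly(n)$.

The $\PH$ analogue is only a consequence of \eqref{eq:heur}, and the proof in \cite{GHLLO26} does not specialize to one level of the hierarchy. Guessing a program with an $\NP$ oracle is a $\Sigma_2^\P$ computation, so a level is lost in passing between average-case complexity and meta-complexity. That proof also relies on the mild gap being additive. This leaves the following question.

\begin{center}
\emph{Is the exclusion of Heuristica itself equivalent to a gap reduction,\\ and how far must the gap be reduced?}
\end{center}

We show that it is, once the oracle supplies samples instead of membership answers, and that any fixed polynomial gap is small enough.

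\subsection{Results}

\paragraph{Heuristica as a Gap Reduction.}
Let $\cO=(L,\cD)$ be a distributional problem, and let $\cO_m$ be $\cD_m$ conditioned on $L$. In the measure $\pK^t$, a program is chosen after a random string has been drawn. In $\pK^{t,\cO_m}$ we also draw a table of independent samples from $\cO_m$, which the program may query adaptively. We call $\cO$ a \emph{sample oracle}, and we always require $m\le t$.

We compare three promise problems. They have the same YES instances, of complexity at most $s$ at time $t$. Their NO instances have complexity exceeding $s$ by a logarithmic term at a larger time $t'$:
\[
\begin{array}{c|c|c|c}
 & \Mild & \Wide & \Gap\\ \hline
t' & t+\poly(n) & t^c\cdot\poly(n) & \poly(t)
\end{array}
\]
As in \cite{GHLLO26}, a class in the superscript means that the problem is easy for each oracle in the class, with a polynomial that may depend on the oracle. The constant $c$ does not depend on the oracle. Section~\ref{sec:prelim} has the formal definitions.

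\begin{theorem}[Main Equivalence]\label{t:main}
Let $\cC$ be $\NP$, $\Sigma_k^\P$ for some $k\ge2$, or $\PH$, and let $c\ge1$ be an integer. The following are equivalent.
\begin{enumerate}
\item \emph{(Exclusion of Heuristica for $\cC$).} $\Dist\cC\subseteq\Avg\BPP\implies\cC\subseteq\BPP$.
\item \emph{(Reduction to the Mild Gap).}\\ $\Gap^{\Dist\cC}\in\prBPP\implies\Mild^{\Dist\cC}\in\prBPP$.
\item \emph{(Reduction to a Fixed Polynomial Gap).}\\ $\Gap^{\Dist\cC}\in\prBPP\implies\Wide^{\Dist\cC}\in\prBPP$.
\item \emph{(Exchange of Quantifiers).} If every $\cO\in\Dist\cC$ has a polynomial $\rho$ with $\Gapr^{\cO}\in\prBPP$, then a single polynomial $\rho$ works for all $\cO\in\Dist\cC$.
\end{enumerate}
\end{theorem}

For $\cC=\NP$, Item 1 is exactly \eqref{eq:heur}. Item 3 covers every fixed exponent. If $c$ were allowed to depend on the oracle, Item 3 would be a tautology, so extending the equivalence that far would itself exclude Heuristica. A deterministic version of the theorem appears in Section~\ref{sec:det}.

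\paragraph{Wider Gaps for the Original Problem.}
The relaxation of the gap also holds for the problem in \eqref{eq:source}, with no change to the oracle model. There we can widen the gap in description length as well.

\begin{theorem}[Membership Oracles]\label{t:PH}
For $\cC=\PH$, Theorem~\ref{t:main} remains true when the oracles range over languages in $\PH$, with ordinary membership queries. Moreover, the conclusion of Item 3 may be restricted to one language $O_c\in\PH$, with $s$ replaced by $n^{1-1/c}\cdot s$ in the NO condition.
\end{theorem}

The equivalence of Items 1 and 2 in Theorem~\ref{t:PH} is the main theorem of \cite{GHLLO26}. The other parts are new.

\paragraph{What Remains Open.}
We do not exclude Heuristica, and we do not obtain the equivalence for oracle-free $\pK^t$. Our hardness proofs use oracles designed for the purpose. In particular, \cite{GHLLO26} proves hardness of the mild gap with the $\mathsf{SAT}$ oracle, and we do not extend this to the wide gap with that oracle.

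\subsection{Techniques}

We follow the plan of \cite{GHLLO26}: the standard gap corresponds to average-case easiness, and the smaller gaps correspond to worst-case easiness. The difficult direction of each correspondence needs a different proof here.

\paragraph{From the Standard Gap to Errorless Heuristics.}
A gap algorithm gives a test that accepts every tuple containing unusually many members of $L$, yet rejects most random tuples. Let $v(i,j)$ be the least acceptance probability over prefixes of length $i$ with at least $j$ members of $L$, the remaining entries being random. Suppose that appending $x$ to such a prefix brings the acceptance probability below $v(i+1,j+1)$. Then $x\notin L$, with certainty. Averaging $v$ along a biased random walk shows that one choice of $(i,j)$ certifies almost all non-members in this way. Finding the best prefix is a search problem with a unary input, and the gap algorithm solves such problems.

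\paragraph{From the Wide Gap to Satisfiability.}
We build an oracle that occasionally releases an encoding $E_\varphi(Y,\kappa)$ of a pseudorandom string $Y$, but only for satisfiable circuits $\varphi$. The sampler runs for longer than $t^c$, so a program in the NO case cannot simply simulate it. Samples are rare enough that a short program can obtain at most one.

The difficulty is that a sample for another circuit $\psi$, and another string $Y'$, might reveal $E_\varphi(Y,\kappa)$. We prevent this by storing $\varphi$ in the degrees of a list of polynomials. For every $\psi\ne\varphi$ there is a $k$ such that $k$ encodings under $\varphi$ carry more information than any $k$ encodings of one string under $\psi$. Converting one kind into the other would therefore compress $Y$.

\subsection{Related Work}

The closest work is \cite{GHLLO26}. It builds on Hirahara's characterization of $\Dist\PH\subseteq\Avg\P$ \cite{Hir20} and on the hardness of nondeterministic Kolmogorov complexity due to Hu, Lu, and Oliveira \cite{HLO26}.

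Lu and Santhanam \cite{LS24} characterize $\NP\subseteq\BPP$ and $\Dist\NP\subseteq\mathsf{HeurBPP}$ by, respectively, the worst-case and average-case complexity of conditional $\pK^t$ with sublinear $t$. Hirahara and Nanashima \cite{HN26} characterize Pessiland by approximation factors for an average-case learning problem. In Theorem~\ref{t:main}, both sides of the gap reduction are worst-case problems. For the oracle-free gap problem, reductions from $\Dist\NP$ face a relativization barrier \cite{RS22}.

Several of our ingredients have earlier sources. Section~\ref{sec:avg-to-gap} adapts Hirahara's algorithmic language compression \cite{Hir21}. The threshold argument in Section~\ref{sec:gap-to-avg} is in the spirit of the errorless hardness amplification of Bogdanov and Safra \cite{BS07}. Releasing a secret only for satisfiable instances is the idea of witness encryption, which Huang, Ilango, and Ren \cite{HIR23} brought to meta-complexity. Ilango \cite{Ila23} proved $\NP$-hardness results for such problems relative to a random oracle. Our use of degrees as tags resembles the use of message lengths in non-malleable protocols \cite{PR05}.

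\section{Preliminaries}\label{sec:prelim}

Logarithms are base 2, and PPT means probabilistic polynomial time. The letter $\cC$ denotes $\PH$ or $\Sigma_k^\P$ with $k\ge1$.

A \emph{parameter} $z$ is a constant-length tuple of natural numbers written in unary, and $|z|\ge2$ is its length. We number tuples of a given length in order of their largest entry, so that families indexed by integers can also be indexed by parameters. The number $\langle n,i,T\rangle$ of a triple is at most $T^4$ when $n,i\le T$ and $T\ge3$.

A \emph{$\cC$-ensemble} is a family of sets $A_z\subseteq\bool^{N(z)}$ with $\{(z,y):y\in A_z\}\in\cC$, where $N$ is polynomially bounded and polynomial-time computable. The \emph{density} of $A_z$ is $|A_z|/2^{N(z)}$.

\subsection{Computational Models}

We use only the following properties of programs, which hold in the model of \cite{GHLLO26}. A program of size $s$ can be simulated for $t$ steps in time $\poly(s,t)$. In $t$ steps it reads at most $t$ random bits, prints at most $t$ bits, and makes at most $t$ queries, each of length at most $t$. Oracle answers appear on a separate tape. A fixed oracle algorithm with advice $\alpha$ is a program of size $|\alpha|+O(\log(|\alpha|+2))$, with at most a fixed polynomial slowdown. The ``efficient composition'' property required in \cite{GHLLO26} is not needed.

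\subsection{Time-Bounded Kolmogorov Complexity and Meta-Complexity}

\begin{definition}
For a language $O$, let $\pK^{t,O}_\delta(x)$ be the least $s$ such that, with probability at least $\delta$ over the random tape, some program of size at most $s$ with oracle $O$ prints $x$ within $t$ steps.

For a distribution $S$ on strings, define $\pK^{t,S}_\delta(x)$ in the same way, with the oracle being a table $F\colon\bool^*\to\bool^*$ of independent samples from $S$. The probability is now over both the tape and $F$. We omit $\delta$ when it is $2/3$.
\end{definition}

The class $\Dist\cC$ consists of the pairs $\cO=(L,\cD)$ with $L\in\cC$ and $\cD=\{\cD_m\}$ samplable in polynomial time. When $\cD_m(L)>0$, we write $\cO_m$ for $\cD_m$ conditioned on $L$.

\begin{definition}[Gap Problems]\label{d:gap}
Let $\cO\in\Dist\cC$ and $\rho(w)=w^d$ for an integer $d\ge1$. An instance is $(x,1^s,1^t,1^a,1^b,1^m)$, where $n=|x|\ge1$, $1\le b\le a$, $m\le t$, and $\cO_m$ is defined. The two cases are
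\[
\mathsf{YES}:\ \pK^{t,\cO_m}_{b/a}(x)\le s,
\qquad
\mathsf{NO}:\ \pK^{t',\cO_m}_{(b-1)/a}(x)\ge s+\log\rho(t+a+b).
\]
Here $t'=\rho(t+a+b)$ for $\Gapr^\cO$, $t'=t+\rho(n+a+b)$ for the mild gap, and $t'=t^c\rho(n+a+b)$ for the wide gap. For a membership oracle, drop $m$ and replace $\cO_m$ by the language.

An inclusion such as $\Gap^{\Dist\cC}\in\prBPP$ means that for each oracle in the class there is a $\rho$ for which the problem is in $\prBPP$.
\end{definition}

For membership oracles, the standard and mild problems are those of \cite{GHLLO26}. When $a=3$ and $b=2$, we abbreviate an instance as $(x,s,t,m)$.

Instances with $n>t$ are never YES. For $n\le t$ and $w=n+a+b$ we have
\[
t+w^d\le t^cw^{d+1},\qquad t^cw^d\le(t+a+b)^{c+d},\qquad (t+a+b)^c\le t^cw^c.
\]
Increasing $t'$ and $\rho$ only shrinks the NO set. Hence, for each oracle,
\begin{equation}\label{eq:order}
\Mild\in\prBPP\implies\Wide\in\prBPP\implies\Gap\in\prBPP,
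\end{equation}
and an algorithm for $\Gapr$ with $\rho(w)=w^c$ also solves $\Wide$.

\subsection{Average-Case Complexity}

A problem $(L,\cD)$ is in $\Avg\BPP$ if there is a PPT algorithm $A(x,1^m,1^e)$, with outputs in $\{0,1,\bot\}$, that has two properties. For every $x$ in the support of $\cD_m$, it outputs $1-L(x)$ with probability at most $1/e$. For $x\sim\cD_m$, it outputs $\bot$ with probability at most $1/e$. By repetition and Markov's inequality, this agrees with the usual definition of a randomized errorless heuristic scheme. The class $\Avg\P$ requires $A$ to be deterministic and never wrong.

\begin{theorem}[\cite{IL90}; see {\cite[Section 2.5]{GHLLO26}}]\label{t:IL}
If every language in $\Sigma_k^\P$ is in $\Avg\BPP$ under the uniform distribution, then $\Dist\Sigma_k^\P\subseteq\Avg\BPP$.
\end{theorem}

\subsection{Useful Tools}

A \emph{random program of size at most $s$} is one drawn so that each string of length at most $s$ has probability at least $2^{-s-1}$.

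\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If $\pK^{t}_\delta(x)\le s$, with either kind of oracle or none, then a random program of size at most $s$ prints $x$ within $t$ steps with probability at least $\delta2^{-s-1}$. In particular, there are at most $2^{s+1}/\delta$ such strings $x$.
\item There is an increasing polynomial $p_0$ such that, if a sample from $S$ begins with $x\in\bool^n$ with probability at least $2^{-\ell}$, then $\pK^{p_0(n+\ell),S}(x)\le\ell+\log p_0(n+\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from the definition. For Item 2, some address of length $\ell+1$ holds a string beginning with $x$, except with probability $(1-2^{-\ell})^{2^{\ell+1}}<1/3$. The program stores this address and $n$.
\end{proof}

We use the reconstruction property of the direct product generator.

\begin{lemma}[\cite{Hir21,GKLO22}]\label{l:recon}
For every PPT algorithm $D$ there is a polynomial $p$ with the following property. Let $x\in\bool^n$, let $G$ be a uniform $\ell\times n$ matrix over $\mathrm{GF}(2)$, and let $v\in\bool^\ell$ be uniform. If $D(z,\cdot)$ distinguishes $(G,Gx)$ from $(G,v)$ with advantage at least $1/4$, then for every $a\ge1$,
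\[
\pK^{p(w)}_{1-1/a}(x)\le\ell+\log p(w),\qquad\text{where } w=|z|+n+\ell+a.
\]
\end{lemma}

The lemma is usually stated with probability $2/3$. To obtain $1-1/a$, split the random tape into $a$ blocks and let the program name a good one.

\begin{lemma}[Testing for Heavy Strings]\label{l:test}
Suppose $\Gap^\cO\in\prBPP$ for a sample oracle $\cO$. There are a PPT test $R$ and an increasing polynomial $q$ such that, for all $N$ and all $m$ for which $\cO_m$ is defined:
\begin{enumerate}
\item $R(1^m,y)$ accepts with probability at least $0.99$ whenever a sample from $\cO_m$ begins with $y\in\bool^N$ with probability at least $q(m+N)2^{-N}$;
\item $R(1^m,\cdot)$ accepts a uniform $N$-bit string with probability at most $0.02$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=m+p_0(2N)$ and $s=N-\lceil\log\rho(t+5)\rceil-10$. Reject if $s<0$. Otherwise run the gap algorithm on $(y,s,t,m)$ with error $0.01$. By Lemma~\ref{l:basic}, at most $3\cdot2^{N-9}$ strings fail to be NO instances, which gives Item 2. If $q(m+N)\ge2^{12}\rho(t+5)p_0(2N)$, the same lemma shows that every string in Item 1 has complexity at most $s$ at time $t$.
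\end{proof}

We will apply this to a $\cC$-ensemble $A$. Let $\cD_z$ output a uniform $y\in\bool^{N(z)}$ followed by an encoding of $z$, and condition on $y\in A_z$. For nonempty $A_z$, the test $R(z,\cdot)$ accepts a uniform string with probability at most $0.02$. If $A_z$ also has density at most $1/q(|z|)$, for a suitable polynomial $q$, then $R$ accepts each member with probability at least $0.99$. We call $R$ \emph{the test for $A$}.

\section{Proof of the Equivalence Theorem}

Since $\NP\subseteq\BPP$ implies $\PH\subseteq\BPP$, Theorem~\ref{t:main} follows by combining the next two theorems.

\begin{theorem}\label{t:worst}
For every $c\ge1$, each of the following is equivalent to $\NP\subseteq\BPP$:
\begin{enumerate}
\item $\Mild^{\Dist\cC}\in\prBPP$;
\item $\Wide^{\Dist\cC}\in\prBPP$;
\item there is one $\rho$ such that $\Gapr^\cO\in\prBPP$ for all $\cO\in\Dist\cC$.
\end{enumerate}
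\end{theorem}

\begin{theorem}\label{t:avg}
$\Dist\cC\subseteq\Avg\BPP$ if and only if $\Gap^{\Dist\cC}\in\prBPP$.
\end{theorem}

Section~\ref{sec:worst} proves Theorem~\ref{t:worst}. Sections~\ref{sec:avg-to-gap} and~\ref{sec:gap-to-avg} prove the two directions of Theorem~\ref{t:avg}.

\subsection{Characterizing Easiness of $\NP$ via the Wide Gap}\label{sec:worst}

By \eqref{eq:order} and the remark following it, Items 1 and 3 of Theorem~\ref{t:worst} each imply Item 2 for some $c$. So it suffices to prove Lemmas~\ref{l:easy} and~\ref{l:hard}.

\subsubsection{The Easy Direction}

\begin{lemma}\label{l:easy}
If $\NP\subseteq\BPP$, then all problems in Definition~\ref{d:gap} are in $\prBPP$, for every $\rho$ and every oracle in $\Dist\PH$ or $\PH$.
\end{lemma}

\begin{proof}
Let $P$ be the probability that some program of size at most $s$ prints $x$ within $t$ steps. YES instances have $P\ge b/a$ and NO instances have $P<(b-1)/a$. It is therefore enough to estimate $P$ within $1/(3a)$. For a membership oracle, the event is a $\PH$ predicate of the random tape. Since $\PH\subseteq\BPP$, we can estimate $P$ by sampling.

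For a sample oracle, almost-uniform generation \cite{JVV86} and $\PH\subseteq\BPP$ give a polynomial-time sampler within statistical distance $2^{-t}/(20a)$ of $\cO_m$. Use it, with independent coins, for each of the fewer than $2^{t+1}$ reachable table entries. This changes $P$ by at most $1/(10a)$.

Each program now depends, adaptively, on polynomially many random bits. The event is thus a DNF with $M$ terms, where $\log M$ is polynomial in the input length. By Bazzi's theorem \cite{Baz09}, every $O(\log^2(aM))$-wise independent distribution fools it with error $1/(10a)$. The individual bits of such a distribution can be computed in polynomial time from a polynomial-length seed. The event becomes an $\NP$ predicate of the seed, and we estimate its probability within $1/(10a)$ by sampling.
\end{proof}

\subsubsection{The Hard Direction}

This direction needs only oracles without conditioning.

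\begin{lemma}\label{l:hard}
Fix $c\ge1$. If $\Wide^{\cO}\in\prBPP$ for every $\cO=(\bool^*,\cD)$ with $\cD$ polynomial-time samplable, then $\NP\subseteq\BPP$.
\end{lemma}

We regard $n$-bit strings as padded descriptions of circuits with at most $n$ inputs. The next theorem combines the complete problem of Trevisan and Vadhan with the generator and learning algorithm of Impagliazzo and Wigderson.

\begin{theorem}[\cite{IW01,TV07}; see also \cite{CIKK16}]\label{t:TV}
There are a $\mathsf{PSPACE}$-complete family $f_i\colon\bool^i\to\bool$ and a constant $d\ge1$ with the following properties.
\begin{enumerate}
\item $f_i$ is computable in polynomial time with an oracle for $f_{i-1}$.
\item A generator $G_N^{f_i}$, computable in time $\poly(i,N)$ with an oracle for $f_i$, maps at most $(i+\log N)^d$ bits to $N$ bits.
\item A PPT learner takes $1^i$, $1^K$, and a randomized circuit that distinguishes the output of $G_N^{f_i}$ from uniform with advantage at least $1/5$. Using an oracle for $f_i$, it outputs an oracle-free circuit for $f_i$ with probability at least $1-2^{-K}$.
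\end{enumerate}
\end{theorem}

Their bootstrapping argument gives the following dichotomy at each input length.

\begin{lemma}\label{l:win}
There is a polynomial $\ell=\ell(n)\ge n$ with the following property. Let $N=N(n)$ be a polynomial, and let $R(n,T,\cdot)$ be a PPT test on $N$-bit strings, with $n,T$ in unary. There are PPT algorithms $\mathsf{Solve}$ and $\Gen$ such that, for all large $n$ and all $T$, one of the following holds.
\begin{enumerate}
\item $\mathsf{Solve}(n,T,\cdot)$ decides satisfiability of every $n$-bit circuit with error at most $1/3$.
\item There are $i\le\ell$ and $g\colon\bool^\ell\to\bool^N$ such that, for each $\sigma$, $\Gen(n,i,T,\sigma)=g(\sigma)$ except with probability $2^{-20\ell}$. Moreover, for uniform $\sigma$ and $Y$,
\[
\Pr[R(n,T,g(\sigma))=1]\le\Pr[R(n,T,Y)=1]+1/5.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Satisfiability of $n$-bit circuits reduces to $f_1,\dots,f_{\ell_0}$ for a polynomial $\ell_0(n)$. Put $\ell=(\ell_0+n)^d$. This bounds all the seed lengths once $\log N\le n$.

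We try to learn circuits for $f_1,f_2,\dots$ in turn, with $K=21\ell$ and with $R$ as the distinguisher. Queries to $f_i$ are answered using the circuit for $f_{i-1}$. Each learned circuit has size at most the learner's running time with unit-cost queries. This is a fixed polynomial in $n$ and $T$, so the whole process takes polynomial time.

If $R$ has advantage at least $1/5$ at every level up to $\ell_0$, we obtain $\mathsf{Solve}$. Otherwise let $i$ be the first level at which it does not, and let $g=G_N^{f_i}$. The algorithm $\Gen$ learns circuits up to level $i-1$ and uses the last one to evaluate $g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hard}]
Let $\ell=\ell(n)$ be as in Lemma~\ref{l:win}. We keep $T$ as a free parameter until the oracles have been defined, and put
\[
\lambda=300n\ell,\qquad \mathbb F=\mathrm{GF}(2^\lambda),\qquad t=T^4,\qquad \tau=t^{c+1}.
\]
A \emph{point} is an element of $\bool^{3\ell}$, viewed as a subset of $\mathbb F$.

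\paragraph{The Encoding.}
Associate with $\varphi\in\bool^n$ a list $r_1,\dots,r_{3n}$ whose $i$-th triple is
\[
(5i,\,5i+3,\,5i+3)\ \text{ if }\varphi_i=0,
\qquad
(5i+1,\,5i+1,\,5i+4)\ \text{ if }\varphi_i=1.
\]
Both triples have the same sum, so $N=\lambda\sum_j r_j$ depends only on $n$. Read $Y\in\bool^N$ as $3n$ polynomials over $\mathbb F$, the $j$-th having $r_j$ coefficients. Let $E_\varphi(Y,\kappa)\in\bool^{3n\lambda}$ list their values at the point $\kappa$.

For points $\kappa_1,\dots,\kappa_k$, the map $Y\mapsto(E_\varphi(Y,\kappa_j))_{j\le k}$ is $\mathbb F$-linear. Its rank is at most
\[
H_\varphi(k)=\sum_{j=1}^{3n}\min(k,r_j),
\]
with equality when the points are distinct.

\begin{claim}\label{c:rank}
For all $\varphi\ne\psi$ there is $k\le8n$ with $H_\varphi(k)=H_\psi(k)+1$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}
Choose $i$ with $\varphi_i\ne\psi_i$, and consider $k\in\{5i+1,5i+3\}$. Each earlier triple contributes its sum and each later triple contributes $3k$, whatever its bit. At these two values of $k$, the $i$-th triple contributes $15i+2$ and $15i+6$ for the bit 0, and $15i+3$ and $15i+5$ for the bit 1. Take $k=5i+3$ if $\varphi_i=0$, and $k=5i+1$ otherwise.
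\end{proof}

\paragraph{Weak Strings.}
Let $B(y)$ be the following oracle-free procedure. It draws a random program of size at most $18\ell$, and an index $j\in\{0,\dots,\tau\}$ that takes each value with probability at least $1/(2\tau+2)$. It runs the program for $\tau$ steps on a fresh random tape and returns its output. The $j$-th distinct query is answered by $y$, and all others by the empty string.

Call $Y\in\bool^N$ \emph{weak} if there are $\varphi\ne\psi$, a string $Y'\in\bool^N$, and $8n$ distinct points $\kappa$, each having a point $\kappa'$ with
\begin{equation}\label{eq:forge}
\Pr\big[B(E_\psi(Y',\kappa'))=E_\varphi(Y,\kappa)\big]\ge2^{-19\ell}.
\end{equation}

\begin{claim}\label{c:weak}
There is a polynomial-time samplable family $\mathcal E_{n,T}$ that outputs each weak string with probability at least $2^{\ell-N}$.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}
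Choose $\varphi,\psi$ uniformly and take $k$ from Claim~\ref{c:rank}. Choose uniform points $\kappa_j,\kappa'_j$ for $j\le k$ and a uniform $Y''\in\bool^N$. Compute $x_j=B(E_\psi(Y'',\kappa'_j))$ using independent runs. Output a uniform solution $Y$ of the linear system $E_\varphi(Y,\kappa_j)=x_j$, $j\le k$. If a step is undefined, output $0^N$.

Fix a weak $Y$ and witnesses to its weakness. The circuits and points are guessed correctly with probability at least $2^{-2n-6\ell k}$. By the rank bound, $Y''$ and $Y'$ have the same $k$ encodings with probability at least $2^{-\lambda H_\psi(k)}$. All runs of $B$ then succeed with probability at least $2^{-19\ell k}$. In that case the system has $2^{N-\lambda H_\varphi(k)}$ solutions, one of which is $Y$. The product of these probabilities is
\[
2^{\lambda-2n-25\ell k-N}\ge2^{98n\ell-N}.\qedhere
\]
\end{proof}

By \eqref{eq:order}, Lemma~\ref{l:test} applies to $(\bool^*,\mathcal E)$. Let $R(n,T,\cdot)$ be the resulting test, and take $\mathsf{Solve}$ and $\Gen$ from Lemma~\ref{l:win} for this $R$.

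\paragraph{The Oracle.}
For $m=\langle n,i,T\rangle$, define $\cD_m$ as follows. A sample is \emph{live} with probability $2^{-10\ell}$, and otherwise it is the empty string. For a live sample, choose uniform $\sigma\in\bool^\ell$ and $\psi,w\in\bool^n$, and a uniform point $\kappa$. Output
\[
E_\psi\big(\Gen(n,i,T,\sigma),\kappa\big)
\]
if $w$ satisfies $\psi$, and the empty string otherwise. This family is polynomial-time samplable. By assumption, its wide gap problem has an algorithm $A$ with error $0.01$, for some $\rho$.

Only now do we fix $T$. Let it be a polynomial in $n$ such that $T\ge\ell$, $t\ge\rho(3n\lambda+5)$, and $t\ge p_0(3n\lambda+17\ell)$. Then $m\le t$ for all $i\le\ell$, and the NO time bound for strings of length $3n\lambda$ is at most $\tau$. Every fixed polynomial in $n$ and $T$ is now $2^{o(\ell)}$. We assume that $n$ is large.

For $i\le\ell$, let $\mathsf{Test}_i(\varphi)$ choose $\sigma$ and $\kappa$ uniformly, compute $x=E_\varphi(\Gen(n,i,T,\sigma),\kappa)$, and run $A$ on $(x,17\ell,t,\langle n,i,T\rangle)$. Suppose that Case 2 of Lemma~\ref{l:win} holds, with index $i$ and function $g$. We show that $\mathsf{Test}_i$ decides satisfiability.

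\paragraph{Satisfiable Circuits.}
If $\varphi$ is satisfiable, then $\cD_m$ outputs each $x=E_\varphi(g(\sigma),\kappa)$ with probability at least
\[
2^{-10\ell}\cdot2^{-\ell-2n-3\ell}\cdot\tfrac12\ge2^{-16\ell-1}.
\]
By Lemma~\ref{l:basic} the instance is YES. So $\mathsf{Test}_i$ accepts with probability at least $0.98$.

\paragraph{Unsatisfiable Circuits.}
By Claim~\ref{c:weak}, $R$ accepts each weak string with probability at least $0.99$. It accepts $g(\sigma)$, for uniform $\sigma$, with probability at most $0.22$. Hence $g(\sigma)$ is weak with probability less than $1/4$.

Fix an unsatisfiable $\varphi$ and a string $Y=g(\sigma)$ that is not weak. Consider a point $\kappa$ for which $x=E_\varphi(Y,\kappa)$ does not give a NO instance. Then $\pK^{\tau,\cD_m}_{1/3}(x)\le18\ell$. By Lemma~\ref{l:basic}, a random program of size at most $18\ell$ prints $x$ with probability at least $2^{-18\ell}/6$.

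We may draw $\tau$ samples in advance and use them, in order, to answer the distinct queries. The probability that two of them are live, or that $\Gen$ disagrees with $g$ in one of them, is at most $(\tau^2+\tau)2^{-20\ell}$. By averaging, some fixed sequence of answers that avoids both events makes the random program print $x$ with probability at least $2^{-18\ell}/7$.

This sequence has at most one nonempty answer. Such an answer equals $E_\psi(g(\sigma'),\kappa')$ for a satisfiable $\psi$, so $\psi\ne\varphi$. Since $B$ guesses its position with probability at least $1/(2\tau+2)$, inequality \eqref{eq:forge} holds with $Y'=g(\sigma')$. If all answers are empty, the choice $j=0$ in $B$ gives \eqref{eq:forge} for arbitrary $\psi\ne\varphi$, $\sigma'$, and $\kappa'$.

Because $Y$ is not weak, each pair $(\psi,\sigma')$ accounts for fewer than $8n$ points $\kappa$. The fraction of points that do not give NO instances is therefore at most $8n\cdot2^{n+\ell-3\ell}\le0.01$. Thus $\mathsf{Test}_i$ accepts $\varphi$ with probability at most $1/4+0.02+2^{-20\ell}<1/3$.

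\paragraph{Putting It All Together.}
For each large $n$, one of $\mathsf{Solve},\mathsf{Test}_1,\dots,\mathsf{Test}_\ell$ decides satisfiability of all $n$-bit circuits with bounded error. Given a circuit, choose $n$ so that it and all its restrictions have $n$-bit descriptions. Amplify each procedure, and use it to search for a satisfying assignment one variable at a time. Accept only if some search returns an assignment that satisfies the circuit. This is a $\BPP$ algorithm for satisfiability.
\end{proof}

\subsection{Easiness of the Standard Gap from Average-Case Easiness}\label{sec:avg-to-gap}

\begin{lemma}
If $\Dist\cC\subseteq\Avg\BPP$, then $\Gap^{\Dist\cC}\in\prBPP$.
\end{lemma}

\begin{proof}
Fix $\cO=(L,\cD)$ and an instance. We can reject if $n>t$. Otherwise we can accept if $s\ge n$, since for large enough $\rho$ no such instance is NO. So assume $s<n\le t$.

Let $W$ be the set of coin strings on which the sampler for $\cD_m$ outputs a member of $L$. Put
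\[
\Omega=\bool^{s+1}\times\bool^t\times W^t.
\]
An element $\omega\in\Omega$ specifies a program of size at most $s$, a random tape, and answers to $t$ distinct queries. Let $\mathrm{out}(\omega)$ be the output of this run within $t$ steps. Membership in $\Omega$ is a $\cC$ predicate, because it asks only that certain strings belong to $L$.

Let $\ell=s+\lceil\log a\rceil+16$. For $0\le j\le|\omega|$, let $M_j$ consist of the triples $(h,G,v)$ satisfying
\[
\exists\,\omega\in\Omega:\quad h(\omega)=0^j,\quad|\mathrm{out}(\omega)|=n,\quad G\cdot\mathrm{out}(\omega)=v.
\]
Here $h$ is an affine map to $j$ bits, $G$ is an $\ell\times n$ matrix, and $v\in\bool^\ell$. These sets form a $\cC$-ensemble with parameter $(n,s,t,a,m,j)$. So they have an errorless heuristic on uniform triples, which we run with $e=100$. Let $D_j(G,v)$ choose $h$ uniformly and accept unless the heuristic outputs 0.

Our algorithm estimates, for each $j$ and within $0.1$, the advantage of $D_j$ in distinguishing $(G,Gx)$ from uniform. It accepts if some estimate is at least $1/2$.

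Suppose the instance is YES. By Lemma~\ref{l:basic}, at least $K=|\Omega|/(a2^{s+1})$ elements of $\Omega$ output $x$. Take $j=\max(0,\lfloor\log(K/100)\rfloor)$. With probability at least $0.99$, one of these elements satisfies $h(\omega)=0^j$. This is trivial for $j=0$, and follows from Chebyshev's inequality otherwise. So $D_j$ accepts $(G,Gx)$ with probability at least $0.98$. On the other hand, $2^j\ge K/200$, so $M_j$ has density at most
\[
|\Omega|2^{-j-\ell}\le400a2^{s-\ell}<0.01.
\]
Thus $D_j$ accepts a uniform input with probability at most $0.03$, and our algorithm accepts with high probability.

Conversely, suppose some $D_j$ has advantage at least $1/4$. Lemma~\ref{l:recon} gives
\[
\pK^{\poly(t+a)}_{1-1/a}(x)\le s+O(\log(t+a)),
\]
even without an oracle. Since $(b-1)/a\le1-1/a$, the instance is not NO once $\rho$ is large enough. Hence NO instances are rejected with high probability.
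\end{proof}

\subsection{Average-Case Easiness from Easiness of the Standard Gap}\label{sec:gap-to-avg}

\begin{lemma}\label{l:gap-to-avg}
If $\Gap^{\Dist\Sigma_k^\P}\in\prBPP$, then $\Dist\Sigma_k^\P\subseteq\Avg\BPP$.
\end{lemma}

The case $\cC=\PH$ follows by applying this at every level. We argue by induction on $k$. Throughout this subsection we assume the hypothesis of the lemma and $\Dist\Pi_{k-1}^\P\subseteq\Avg\BPP$. The latter is trivial for $k=1$. For $k>1$ it follows from the induction hypothesis, since $\Avg\BPP$ is closed under complement.

\subsubsection{Technical Tools}

\begin{lemma}[Sampling]\label{l:sample}
For every $\Sigma_k^\P$-ensemble $W$ there is a PPT algorithm that, given $z$, outputs each $y\in W_z$ with probability at least $1/(\poly(|z|)\cdot|W_z|)$.
\end{lemma}

\begin{proof}
Let $A_{z,\ell}$ be the set of pairs $(G,Gy)$ with $y\in W_z$ and $G$ a matrix with $\ell$ rows. This is a $\Sigma_k^\P$-ensemble of density at most $|W_z|2^{-\ell}$. For some $\ell=\log|W_z|+O(\log|z|)$, the test for $A$ therefore distinguishes $(G,Gy)$ from uniform, for every $y\in W_z$. By Lemma~\ref{l:recon},
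\[
\pK^{\poly(|z|)}(y)\le\log|W_z|+O(\log|z|).
\]
The algorithm guesses this bound among polynomially many values and runs a random program of at most that size. Lemma~\ref{l:basic} completes the proof.
\end{proof}

\begin{lemma}[Optimization]\label{l:opt}
Let $X$ be a $\Sigma_k^\P$-ensemble, and let $f_z(u)$ be the acceptance probability of a PPT algorithm on $(z,u)$. There is a PPT algorithm that, given $(z,1^e)$, does the following with probability at least $1-1/e$. If $X_z$ is empty, it says so. Otherwise it outputs $u\in X_z$ with $f_z(u)\le\min_{X_z}f_z+1/e$.
\end{lemma}

\begin{proof}
Write $u\in X_z$ as $\exists w\,V(z,u,w)$ with $V\in\Pi_{k-1}^\P$, and let $\ell$ be the length of $(u,w)$. Put $\eta=1/(5e)$. Let $\hat f(u;\omega)$ be an empirical estimate of $f_z(u)$ using coins $\omega$, and call $(u,w,\omega)$ \emph{accurate} if the error is at most $\eta$. Use enough repetitions that, for each $u$, the estimate is inaccurate with probability at most $2^{-\ell-2}$. For $0\le j\le5e+1$, define
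\[
W_{z,e,j}=\{(u,w,\omega):V(z,u,w)\text{ and }\hat f(u;\omega)\le j\eta\}.
\]

Suppose that $X_z$ is nonempty, with minimum value $v$, and take $j=\lceil v/\eta\rceil+1$. An optimal $u$ contributes at least $\frac34 2^{|\omega|}$ accurate triples to $W_{z,e,j}$. There are at most $\frac14 2^{|\omega|}$ inaccurate triples altogether. So at least three quarters of $W_{z,e,j}$ is accurate, and each accurate member has $f_z(u)\le v+3\eta$. The sampler of Lemma~\ref{l:sample} finds such a member with probability at least $1/\poly(|z|,e)$.

Run the sampler polynomially many times for every $j$. Each resulting pair $(u,w)$ comes from a distribution samplable from the parameter $(z,e,j)$. The heuristic for $V$, with a sufficiently large error parameter, therefore decides all the pairs correctly except with probability $1/(3e)$. If no pair satisfies $V$, report that $X_z$ is empty. Otherwise estimate $f_z$ afresh, within $\eta$, on the valid pairs, and output the $u$ with the least estimate. Its value is at most $v+5\eta$. With enough repetitions, the total failure probability is at most $1/e$.
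\end{proof}

The next lemma is the main step. Its first guarantee holds for every yes-instance, which is what an errorless heuristic requires.

\begin{lemma}[Covering]\label{l:cover}
For every $\Sigma_k^\P$-ensemble $L$ there is a PPT algorithm $C(z,1^e,x)$ such that, writing $p$ for the density of $L_z$:
\begin{enumerate}
\item $C$ accepts each $x\in L_z$ with probability at least $1-1/e$;
\item $C$ accepts a uniform $x$ with probability at most $p+1/e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We run all subroutines so that, for each $x$, they all succeed except with total probability $1/(2e)$. First use Lemma~\ref{l:opt} to check whether $L_z$ is empty, and reject if so. Assume from now on that it is nonempty. For $0\le j\le i$, let
\[
A_{z,i,j}=\{(x_1,\dots,x_i):\text{at least $j$ entries belong to }L_z\}.
\]
These sets are nonempty and form a $\Sigma_k^\P$-ensemble. Let $R$ be the test for $A$, with polynomial $q$. Put $\varepsilon=1/(4e)$, choose $N=\poly(|z|,e)$ with
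\[
\exp(-2\varepsilon^2N)\le\min\{0.01,\ 1/q(|z|+2N)\},
\]
and put $\eta=1/(10N)$.

For $0\le\theta\le N$ and a tuple $u$ of at most $N$ entries, let $f_\theta(u)$ be the probability that $R((z,N,\theta),\cdot)$ accepts $u$ completed to $N$ entries uniformly at random. Define
\[
v_\theta(i,j)=\min\{f_\theta(u):u\in A_{z,i,j}\}.
\]

\paragraph{The Algorithm.}
For all $\theta$ and all $0\le j\le i\le N$, use Lemma~\ref{l:opt} to find $u^\theta_{i,j}\in A_{z,i,j}$ with $f_\theta(u^\theta_{i,j})\le v_\theta(i,j)+\eta$. This step does not look at $x$. Then, for all $\theta$ and $j\le i<N$, estimate
\begin{equation}\label{eq:diff}
f_\theta(u^\theta_{i+1,j+1})-f_\theta(u^\theta_{i,j},x)
\end{equation}
within $\eta$. Accept if every estimate is at most $2\eta$.

\paragraph{Members Are Accepted.}
If $x\in L_z$, then $(u^\theta_{i,j},x)\in A_{z,i+1,j+1}$. So \eqref{eq:diff} is at most $\eta$, and every estimate is at most $2\eta$.

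\paragraph{Few Other Strings Are Accepted.}
Let $\gamma=p+2\varepsilon$. We may assume $\gamma<1$, as Item 2 is trivial otherwise. Fix $\theta=\lceil(p+\varepsilon)N\rceil$ and drop it from the notation. By Hoeffding's inequality, $A_{z,N,\theta}$ has density at most $\exp(-2\varepsilon^2N)$. The guarantees of $R$ then give $v(0,0)\le0.02$, and $v(N,j)\ge0.99$ for all $j\ge\theta$.

Let $J_i$ count the successes in the first $i$ of $N$ independent trials with success probability $\gamma$. By Hoeffding's inequality again, $J_N\ge\theta$ with probability at least $0.99$. Thus $\mathbb E[v(i,J_i)]$ increases by more than $1/2$ as $i$ goes from $0$ to $N$. It follows that for some $j\le i<N$,
\begin{equation}\label{eq:step}
\gamma\beta+(1-\gamma)\alpha\ge v(i,j)+5\eta,
\qquad\text{where }\alpha=v(i+1,j),\ \beta=v(i+1,j+1).
\end{equation}

Put $Z(x)=f(u_{i,j},x)-\alpha$. This is nonnegative for every $x$, because $(u_{i,j},x)\in A_{z,i+1,j}$. For uniform $x$, inequality \eqref{eq:step} gives
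\[
0\le\mathbb E[Z]=f(u_{i,j})-\alpha\le\gamma(\beta-\alpha)-4\eta.
\]
In particular, $\beta-\alpha-3\eta>0$ and $\mathbb E[Z]\le\gamma(\beta-\alpha-3\eta)$. If $x$ is accepted, then \eqref{eq:diff} is at most $3\eta$, so $Z(x)\ge\beta-\alpha-3\eta$. By Markov's inequality, this holds for at most a $\gamma$ fraction of strings. Adding the failure probability gives $\gamma+1/(2e)=p+1/e$.
\end{proof}

The two guarantees together imply that $C$ decides $L_z$ on a uniform input with error at most $3/e$.

\subsubsection{Proof of Lemma~\ref{l:gap-to-avg}}

\begin{proof}
By Theorem~\ref{t:IL}, it suffices to treat a language $L\in\Sigma_k^\P$ under the uniform distribution. Write $x\in L$ as $\exists w\in\bool^\ell\,V(x,w)$, with $V\in\Pi_{k-1}^\P$ and $\ell=\poly(|x|)$. Lemma~\ref{l:cover} will certify no-instances. For yes-instances we use the search-to-decision method of \cite{BCGL92}.

For $j\le\ell+2$ and $i\le\ell$, let $L'_{n,j,i}$ consist of the pairs $(x,h)$, with $x\in\bool^n$ and $h\colon\bool^\ell\to\bool^j$ affine, such that
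\[
\exists w:\quad V(x,w),\quad h(w)=0^j,\quad w_i=1.
\]
If $x\in L$, then for some $j$ a uniform $h$ maps exactly one witness to $0^j$ with probability at least $1/8$ \cite{VV86}. In that case, the answers for $i=1,\dots,\ell$ spell out the witness.

Given $(x,1^e)$, try $O(\log(2e))$ maps $h$ for each $j$, and answer these questions using Lemma~\ref{l:cover} for $L'$. For uniform $x$, each question $(x,h)$ is uniform. With a large enough error parameter, we thus obtain a list of candidates such that the event ``$x\in L$ and no candidate is a witness'' has probability at most $1/e$.

The pair formed by a uniform $x$ and the candidate in a given position is samplable. So we can run an errorless heuristic for $V$ on each pair, with error parameter $e$ times the length of the list. Output 1 if some candidate is confirmed. Otherwise output 0 if the algorithm of Lemma~\ref{l:cover} for $L$ rejects $x$, and output $\bot$ if it accepts.

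For every $x$, a wrong output has probability at most $1/e$. For uniform $x$, the output is $\bot$ with probability $O(1/e)$. Rescaling $e$ completes the proof.
\end{proof}

\section{The Deterministic Case}\label{sec:det}

\begin{theorem}\label{t:det}
Theorem~\ref{t:main} remains true with $\Avg\P$, $\P$, and $\prP$ in place of $\Avg\BPP$, $\BPP$, and $\prBPP$.
\end{theorem}

The complexity measure is unchanged here, and only the algorithms become deterministic. We need one more lemma. Its use of probabilistically checkable proofs follows Buhrman, Fortnow, and Pavan \cite{BFP05}.

\begin{lemma}\label{l:derand}
If $\Gap^{\Dist\NP}\in\prP$, then $\prBPP=\prP$.
\end{lemma}

\begin{proof}
By \cite{BFLS91}, the claim ``machine $e$ prints $y\in\bool^T$ on input $1^T$ within $T^d$ steps'' has a PCP verifier running in time $\poly(e,d,T)$. A true claim has a proof that is always accepted and is computable in time $\poly(e,T^d)$. For a false claim, every proof is accepted with probability at most $1/2$.

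Define $\cD_{\langle e,d,T\rangle}$ as follows. Choose $y,C\in\bool^T$ uniformly, and read $C$ as a padded circuit description. Run the verifier $3T$ times, answering its proof queries with $C$. Output $y1$ if all runs accept, or if an independent event of probability $2^{-3T}$ occurs. Otherwise output $y0$. Let $\cO$ condition on the last bit being 1, an event that always has positive probability.

Put $t=T^4+p_0(T+1)$ and $s=1+\lceil\log p_0(T+1)\rceil$. For each pair $e,d\le T$, Lemma~\ref{l:basic} shows that the deterministic gap algorithm accepts $(y,s,t,\langle e,d,T\rangle)$ for at most $\poly(T)$ strings $y$. For large $T$, let $y_T$ be the first $T$-bit string that is rejected for all $e,d\le T$. It is among the first $\poly(T)$ strings. Hence some fixed machine $e$ prints it within $T^d$ steps, for a fixed $d$.

Let $\pi_T$ be the proof of this true claim, and suppose that it is computed by a circuit with a $T$-bit description. Then $\cD_{\langle e,d,T\rangle}$ outputs $y_T1$ with probability at least $2^{-2T}$. All other strings ending in 1 have total probability at most $2\cdot2^{-3T}$. So the conditioned sample begins with $y_T$ with probability at least $1/2$. By Lemma~\ref{l:basic}, $y_T$ gives a YES instance, a contradiction.

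Thus $\pi_T$ is computable in time $\poly(T)$ and has circuit complexity $T^{\Omega(1)}$ for all large $T$. After padding, this yields a language in $\mathsf E$ that needs circuits of size $2^{\Omega(n)}$ for all large $n$. By \cite{IW97}, $\prBPP=\prP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:det}]
Consider the deterministic version of any statement in Theorem~\ref{t:worst} or~\ref{t:avg}. It implies $\prBPP=\prP$. For the gap problems this follows from Lemma~\ref{l:derand} and the inclusions behind \eqref{eq:order}. For $\Dist\cC\subseteq\Avg\P$ it follows from \cite{BFP05}, and for $\NP=\P$ it is standard.

Conversely, if $\prBPP=\prP$, each randomized statement implies its deterministic version. For a heuristic scheme, one estimates its output probabilities deterministically. So each deterministic statement is equivalent to the randomized one together with $\prBPP=\prP$. Both theorems therefore hold in deterministic form, and Theorem~\ref{t:det} follows.
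\end{proof}

\section{Wide Gaps for Membership Oracles}

In this section we prove Theorem~\ref{t:PH}. We use \cite[Theorem 3.2]{GHLLO26}, which states that
\begin{equation}\label{eq:corr}
\Dist\PH\subseteq\Avg\BPP\iff\Gap^{\PH}\in\prBPP.
\end{equation}

\begin{lemma}\label{l:member}
For every $c\ge1$ there is $O_c\in\PH$ with the following property. Suppose that $\Dist\PH\subseteq\Avg\BPP$ and that $\Wide^{O_c}$ is in $\prBPP$, even with $s$ replaced by $|x|^{1-1/c}s$ in the NO condition. Then $\NP\subseteq\BPP$.
\end{lemma}

\begin{proof}
Let $d_0$ be a large constant depending only on the machine model, and put $C=d_0(c+1)$. Define scales $T_0=2$ and $T_{j+1}=T_j^{C+1}$. At scale $T=T_j$, put $t=T^{d_0}$ and $\tau=t^{c+1}<T_{j+1}$.

\paragraph{The Oracle.}
At each scale we choose a polynomial $Y_j$ of degree at most $\tau$ over $\mathrm{GF}(2^T)$. A string $\varphi$ of length less than $T$ is identified with the field element $\varphi10\cdots0$. The language $O_c$ contains only strings whose length is a scale. Its members of length $T$ are the padded triples $(\varphi,w,i)$ such that $w$ satisfies $\varphi$ and the $i$-th bit of $Y_j(\varphi)$ is 1. A computation of $\tau$ steps depends only on $Y_0,\dots,Y_j$.

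Suppose that $Y_0,\dots,Y_{j-1}$ have been chosen. For $1\le n<T$ and $1\le\ell\le T$, choose $\varphi\in\bool^n$ uniformly and run a random program of size at most $\lfloor\ell/2\rfloor$ for $\tau$ steps. Let $\pi_{n,\ell}(Y_j)$ be the probability that it prints the first $\ell$ bits of $Y_j(\varphi)$ without making a length-$T$ query $(\varphi,w,i)$ in which $w$ satisfies $\varphi$.

Such a run depends on at most $\tau$ values of $Y_j$, none of them at $\varphi$. The values of a uniform $Y_j$ are $(\tau+1)$-wise independent, so $\mathbb E[\pi_{n,\ell}]\le2^{-\ell}$. Summing $2^\ell\pi_{n,\ell}$ over all $n$ and $\ell$ shows that some $Y_j$ satisfies $\pi_{n,\ell}\le T^22^{-\ell}$ for all of them.

By Stockmeyer's theorem \cite{Sto85}, a factor-2 approximation to $\pi_{n,\ell}$ is computable from $Y_0,\dots,Y_j$ in deterministic polynomial time with a $\Sigma_2^\P$ oracle. Choose the lexicographically first $Y_j$ for which these approximations are at most $2T^22^{-\ell}$ for all $n$ and $\ell$. Then
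\begin{equation}\label{eq:pi}
\pi_{n,\ell}(Y_j)\le4T^22^{-\ell}.
\end{equation}
By prefix search, $Y_0,\dots,Y_j$ can be computed in time $\poly(T_j)$ with a $\Sigma_3^\P$ oracle. Hence $O_c\in\PH$.

\paragraph{The Reduction.}
The bits of the polynomials, indexed in unary, form a tally language in $\PH$. Applying $\Dist\PH\subseteq\Avg\BPP$ to point-mass distributions, we can compute $Y_j$ with high probability in time $\poly(T_j)$.

Let $\rho$ be the polynomial of the assumed gap algorithm. Given $\varphi\in\bool^n$, put $\ell=n^{2c}$, and let $T=T_j$ be the first scale that is at least $\rho(\ell+5)$. Then $T=\poly(n)$ and $t^c\rho(\ell+5)\le\tau$. Let $x$ be the first $\ell$ bits of $Y_j(\varphi)$. Run the gap algorithm on $x$ with time bound $t$ and with $s=3n$, $a=3$, $b=2$. Assume that $n$ is large.

If $w$ satisfies $\varphi$, then a program storing $(\varphi,w,\ell,T)$ prints $x$ using $\ell$ queries. Its size is $2n+O(\log n)\le s$, and its running time is at most $t$ by the choice of $d_0$. So the instance is YES.

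If $\varphi$ is unsatisfiable, no query contains a satisfying assignment for it. If $\pK_{1/3}^{\tau,O_c}(x)$ were at most $\ell/2$, Lemma~\ref{l:basic} would give $\pi_{n,\ell}\ge2^{-n-\ell/2}/6$, contradicting \eqref{eq:pi}. The complexity therefore exceeds $\ell/2$. Since $\ell^{1-1/c}s=3\ell/n$, this is more than $\ell^{1-1/c}s+\log\rho(t+5)$. So the instance is NO.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:PH}]
By \eqref{eq:corr}, the premise of each item is equivalent to $\Dist\PH\subseteq\Avg\BPP$. Assume this premise. If $\PH\subseteq\BPP$, all the conclusions hold by Lemma~\ref{l:easy}. Conversely, the conclusion of each of Items 2--4 implies $\Wide^{\PH}\in\prBPP$ for some $c$. This implies the restricted conclusion for $O_c$, which by Lemma~\ref{l:member} gives $\NP\subseteq\BPP$ and hence $\PH\subseteq\BPP$.
\end{proof}

\end{document}
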